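# Poincaré series of closed surfaces without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary smooth closed oriented Riemannian surface $M$ and the Poincaré series $\sum_\gamma(-1)^{\operatorname{ind}\gamma}e^{-s\ell(\gamma)}$, taken over the geodesic arcs joining two points. All signs are positive when there are no conjugate points. We show that this series is the Green function of an explicit operator on $M$, built from the curvature, the Laplacian and the resolvent of a self-adjoint operator. It follows that the series is meromorphic in $\Re s>0$, with no assumption on the geodesic flow. For $\chi(M)\neq0$ we determine exactly when it tends to $1/\chi(M)$ as $s\to0$. This happens for every ergodic geodesic flow, and never in the presence of a stable closed geodesic. The continuation and the value at zero were obtained for Anosov surfaces by Dang and Rivière.

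## 1. Introduction

Let $M$ be a closed connected oriented surface with a $C^\infty$ Riemannian metric. Write $K$ for its Gauss curvature, $\chi$ for its Euler characteristic and $\Delta\ge0$ for its Laplacian. If $x$ and $y$ are not conjugate along any geodesic, their *Poincaré series* is
$$
\sum_{\gamma:\,x\to y}(-1)^{\operatorname{ind}\gamma}\,e^{-s\ell(\gamma)}.\tag{1.1}
$$
The sum is over the geodesic arcs from $x$ to $y$, including the constant arc if $x=y$. Here $\ell$ is the length and $\operatorname{ind}$ is the Morse index.

For large $\Re s$, the series converges absolutely for every $x$ and almost every $y$ (see §2.B). If $M$ has no conjugate points, (1.1) is the usual series $\sum_{g\in\pi_1(M)}e^{-s\operatorname{dist}(\tilde x,g\tilde y)}$. It then converges for all $x,y$ as soon as $\Re s$ exceeds the topological entropy $h$, which is its abscissa of convergence [FM].

Two questions about (1.1) are whether it continues beyond its half-plane of convergence, and what its value is at $s=0$. Huber [Hu] continued it in constant negative curvature, using the Laplacian. Dang and Rivière [DR] continued it to $\mathbb C$ for Anosov geodesic flows. Building on Dyatlov and Zworski [DZ], they proved that in negative curvature its value at zero is $1/\chi$ for $x\ne y$. There are versions for surfaces with boundary [Ch], and continuation results for Anosov representations [GLW]. These works rely on uniform hyperbolicity. Flat tori are treated by Fourier series in [DLR].

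For surfaces without conjugate points, the leading counting asymptotics are known [CKW, PW]. To our knowledge, both questions have remained open for these surfaces, and even in nonpositive curvature. We answer them for all surfaces, the second one when $\chi\ne0$. Put $\mathbb H=\{\Re s>0\}$.

**Theorem A.** *There is a meromorphic function $\eta:\mathbb H\to C^0(M\times M)$ with the following property. If $x,y$ are not conjugate and (1.1) converges absolutely at some $\sigma\ge0$, then its sum is $\eta(s;x,y)$ for $\Re s>\sigma$.*

*Moreover, $\eta(s)$ is the Schwartz kernel of $2\pi\,\mathcal P(s)^{-1}$, where*
$$
\mathcal P(s)=s^2+K+\tfrac32\Delta+3\,D^*(s^2+\Lambda^2)^{-1}D\tag{1.2}
$$
*is a holomorphic family of Fredholm operators $H^{3/2}(M)\to H^{-3/2}(M)$.*

The operators $D$ and $\Lambda$ are defined in §2.A. Up to a rotation, $D$ is the trace-free Hessian. The self-adjoint operator $\Lambda$ is obtained from the geodesic vector field by removing the three lowest Fourier modes in the fibres and reweighting the others.

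Our second result needs one definition. Let $I\in L^2(SM)$ be invariant under the geodesic flow. Its *flux* is the vector field
$$
F_I(x)=\frac1{2\pi}\int_{S_xM}I(v)\,v\,d\theta(v).
$$
The flux is *null-homologous* if $\int_M\omega(F_I)\,dA=0$ for every smooth closed one-form $\omega$. If the Liouville measure is ergodic, every flux vanishes.

**Theorem B.** *Assume that $\chi\neq0$. The following are equivalent.*

*(a) Every null-homologous flux vanishes.*

*(b) For each $\alpha_0<\pi/2$, the function $\eta$ has no poles near $0$ in the sector $|\arg s|\le\alpha_0$, and*
$$
\eta(s;x,y)\longrightarrow\frac1\chi\qquad\text{uniformly on }M\times M
$$
*as $s\to0$ in that sector.*

*(c) Along some real sequence $s_n\downarrow0$, the functions $\eta(s_n)$ converge in $L^2(M\times M)$ to a constant.*

These theorems have the following consequences. Items 3 and 4 are proved in §5.C.

1. If $\chi\ne0$ and the geodesic flow is ergodic, the value at zero, taken as in (b), is $1/\chi$. For example, it is $1/2$ for the ergodic metrics on the sphere constructed in [Do, BG].

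2. Suppose that $\chi<0$. The flow is ergodic if $M$ has no focal points and $\{K<0\}$ has finitely many components [WLW]. By the recent preprint [RRW], it is ergodic whenever $K\le0$. With the latter result, the formula of Dang and Rivière holds on every nonpositively curved surface of genus at least two. The lengths of the arcs between any two points of such a surface therefore determine its genus.

3. Suppose that a closed geodesic is *stable*, meaning that its orbit in $SM$ has a basis of invariant neighbourhoods. Then (a) fails. This occurs in every genus, since it suffices that $M$ contain a band around the equator of a round sphere.

4. If $M$ has no conjugate points and $\chi<0$, then $h$ is the largest $s>0$ for which the Hermitian form $\mathcal P(s)$ is not positive definite. In particular,
$$
\frac{2\pi|\chi|}{\operatorname{Area}M}\le h^2\le-\min\operatorname{sp}\big(\tfrac32\Delta+K\big).\tag{1.3}
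$$
The lower bound is Katok's inequality [Ka].

The half-plane in Theorem A cannot be enlarged. On a flat torus, Poisson summation gives
$$
\eta(s;x,x)=\frac{2\pi s}{\operatorname{Area}M}\sum_\xi(s^2+|\xi|^2)^{-3/2},
$$
where $\xi$ runs over the lattice of frequencies. This function has branch points on the imaginary axis (see [DLR]).

The theorem also fails in dimension three. On the product of a hyperbolic surface and a circle, summing over the circle factor multiplies each term $e^{-s\ell}$ by a quantity of order $\sqrt{1+\ell}$. The series is then comparable to $(s-1)^{-3/2}$ as $s\downarrow1$.

Here is an outline of the proof. The Poincaré series is the fibre average of the solution of a second order transport equation on $SM$, which comes from the Jacobi equation. In Section 2 we expand this equation in the Fourier modes of Guillemin and Kazhdan [GK]. After a change of unknown, the curvature disappears from all modes $|k|\ge2$, and these modes are governed by a skew-adjoint operator. Eliminating them gives (1.2). This identity is the main new point.

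In Section 3 we show that the last term of (1.2) behaves like an elliptic operator of order three. We then factor out an operator which is invertible for $s^2$ off the slit $(-\infty,0]$, leaving a Fredholm determinant. This factorisation is the regularised determinant technique used for neutral fixed points by Rugh [Ru] and by Baladi, Pujals and Sambarino [BPS]. Section 4 relates the behaviour of (1.2) at $s=0$ to invariant functions, and Section 5 completes the proofs. The appendix contains an extension lemma needed in Section 3.

We leave one question open. If $K\le0$ and $\chi<0$, does $\eta$ continue across the imaginary axis away from a discrete set of points?

## 2. The Jacobi transport equation and its reduction to the surface

### 2.A Fourier modes and the operator $\Lambda$

Let $\varphi_t$ be the geodesic flow on $SM$ and $X$ its generator. Let $V$ generate the rotations of the fibres, and put $H=[V,X]$. The structure equations are
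$$
[V,X]=H,\qquad[V,H]=-X,\qquad[X,H]=KV.\tag{2.1}
$$
The three fields preserve the measure $dA\,d\theta/2\pi$. We identify functions on $M$ with their lifts to $SM$. The $L^2$ norm is written $\|\cdot\|$, and Sobolev norms are written $\|\cdot\|_m$.

We recall some standard facts from [GK]. Every function on $SM$ decomposes as $u=\sum_ku_k$, where $u_k=\Pi_ku$ satisfies $Vu_k=iku_k$. We put $u^{(1)}=u_1+u_{-1}$. A function is *even* or *odd* if it has only even or only odd modes.

The space $\Omega_k$ of smooth functions of mode $k$ is the space of sections of a line bundle over $M$. The operators $X_\pm=\frac12(X\mp iH)$ map $\Omega_k$ to $\Omega_{k\pm1}$ and are elliptic of order one. For a function $a$ on $M$,
$$
\Pi_0X^2a=\Pi_0H^2a=-\tfrac12\Delta a.\tag{2.2}
$$

For such a function we set $Da=XHa$. Since $[X_+,X_-]=\frac i2KV$ annihilates $a$,
$$
Da=i(X_+^2a-X_-^2a).\tag{2.3}
$$
Thus $Da$ has only the modes $\pm2$, and $D$ has injective principal symbol. Its formal adjoint is $D^*=\Pi_0HX$, which depends only on the modes $\pm2$ of its argument.

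Let $\mathcal H\subset L^2(SM)$ be the closed span of the modes $|k|\ge2$, let $\Pi$ be the orthogonal projection onto it, and put $\mathcal H^\infty=\mathcal H\cap C^\infty(SM)$.

**Lemma 2.1 (The truncated generator).** *The operator $\Pi X$ on $\mathcal H^\infty$ is essentially skew-adjoint in $\mathcal H$.*

*Proof.* We use Nelson's commutator theorem [RS, Theorem X.37]. It states that a symmetric operator $S$, defined on a core of a self-adjoint operator $L\ge1$, is essentially self-adjoint provided that, on this core,
$$
\|Su\|\le C\|Lu\|,\qquad|\langle Su,Lu\rangle-\langle Lu,Su\rangle|\le C\langle Lu,u\rangle.
$$
Take $S=-i\Pi X$ and $L=1-X^2-H^2-V^2$. The operator $L$ is elliptic, and it commutes with $V$ by (2.1). It therefore restricts to a self-adjoint operator in $\mathcal H$ with core $\mathcal H^\infty$. The first bound is clear. As $Lu\in\mathcal H$, the left side of the second is $|\langle[L,X]u,u\rangle|$, and $[L,X]$ is a differential operator of order at most two. ∎

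Denote the closure of $\Pi X$ by $B$. Its domain contains $\mathcal H\cap H^1(SM)$.

**Definition 2.2 (The operator $\Lambda$).** Let $N$ act on $\mathcal H$ by multiplying the $k$th mode by $k^2/(k^2-1)$. Set
$$
\Lambda=-i\,N^{-1/2}BN^{-1/2},\qquad\operatorname{Dom}\Lambda=N^{1/2}\operatorname{Dom}B.
$$

We have $1\le N\le4/3$, and $N=4/3$ on the modes $\pm2$. The operators $N^{\pm1/2}$ commute with $L$, so they preserve $\mathcal H^\infty$. Hence $\Lambda$ is self-adjoint with core $\mathcal H^\infty$. It exchanges even and odd functions.

### 2.B Eliminating the higher modes

For $v\in SM$, let $\gamma_v$ be the geodesic with initial velocity $v$. Let $J_v$ solve $J''+K(\gamma_v)J=0$ with $J(0)=0$ and $J'(0)=1$. The derivatives in $v$ of $\varphi_t$ and $J_v(t)$, up to any fixed order, grow at most exponentially in $t$. We may therefore fix $\sigma_0\ge1$ such that $\sup_v\int_0^\infty e^{-\sigma_0t}|J_v(t)|\,dt<\infty$, and such that
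$$
w(v)=\int_0^\infty e^{-st}J_v(t)f(\gamma_v(t))\,dt\tag{2.4}
$$
is of class $C^8$ for all $f\in C^\infty(M)$ and $\Re s\ge\sigma_0$.

In polar coordinates the Jacobian of $\exp_x$ is $J_v(t)$, whose sign is $(-1)^{\operatorname{ind}}$. The area formula gives
$$
\sup_x\int_M\sum_{\gamma:\,x\to y}e^{-\sigma_0\ell(\gamma)}\,dA(y)<\infty.\tag{2.5}
$$
Let $E(s)$ be the integral operator with kernel (1.1). The sum in (2.5) is symmetric in $x$ and $y$. By Schur's test, $E(s)$ is thus bounded on $L^2(M)$, uniformly for $\Re s\ge\sigma_0$. The area formula also gives
$$
E(s)f=2\pi\,w_0.\tag{2.6}
$$

Put $A=s-X$. We claim that
$$
(A^2+K)w=f.\tag{2.7}
$$
Fix $v$ and let $G(r,t)=J_{\varphi_rv}(t-r)$. If $j_1,j_2$ solve the Jacobi equation along $\gamma_v$ with Wronskian one, then $G(r,t)=j_1(r)j_2(t)-j_2(r)j_1(t)$. So $G$ also solves the Jacobi equation in $r$, with $G=0$ and $\partial_rG=-1$ at $t=r$. Differentiating
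$$
e^{-sr}w(\varphi_rv)=\int_r^\infty G(r,t)\,e^{-st}f(\gamma_v(t))\,dt
$$
twice at $r=0$ gives (2.7).

**Sublemma 2.3 (Commutation identities).** *We have*
$$
(A^2+K)V=(VA+2H)A,\tag{2.8}
$$
$$
V(VA+2H)=sV^2-X(V^2+1).\tag{2.9}
$$
*If $a$ is a function on $M$, then*
$$
V(A^2+K)a=-2sHa+2Da.\tag{2.10}
$$

*Proof.* By (2.1), $AV=VA+H$ and $AH=HA-KV$. Hence
$$
A^2V=A(VA+H)=(VA+H)A+HA-KV,
$$
which is (2.8). Next,
$$
V(VA+2H)=V(AV+H)=(AV-H)V+(HV-X)=AV^2-X,
$$
which is (2.9). Finally, $Va=V(Ka)=0$, so $VAa=-Ha$ and $HAa=AHa$. Therefore $VA^2a=(AV-H)Aa=-2AHa$, which is (2.10). ∎

The operator $V^2+1$ in (2.9) vanishes exactly on the modes $\pm1$. This is what makes the equation for the higher modes close up.

**Proposition 2.4 (The inversion formula).** *Let $\Re s\ge\sigma_0$ and $f\in C^\infty(M)$, and put $a=E(s)f/2\pi$. Then, in the sense of distributions,*
$$
\big(s^2+K+\tfrac32\Delta\big)a+3D^*(s^2+\Lambda^2)^{-1}Da=f.
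$$

*Proof.* By (2.6), $a=w_0$. Put
$$
u'=\sum_{k\ne0}\frac{w_k}{ik},\qquad u=u'+s^{-1}\Pi_0Xu',\qquad b=Au,\qquad p=(V^2+1)b.
$$
Then $w=a+Vu$, and the zero mode of $u$ has been chosen so that $b_0=0$. Since $w\in H^8(SM)$, we have $u\in H^7$, $b\in H^6$ and $p\in H^4$. The function $p$ has no modes $0,\pm1$, so $p\in\operatorname{Dom}B$. Also,
$$
V^2b=Np-b^{(1)}.
$$

By (2.7) and (2.8),
$$
(A^2+K)a+(VA+2H)b=f.\tag{2.11}
$$
Apply $V$ to this equation. As $Vf=0$, (2.9) and (2.10) give
$$
sNp-s\,b^{(1)}-Xp=2sHa-2Da.
$$
The modes $\pm1$ and the modes $|k|\ge2$ of this identity read
$$
b^{(1)}=-2Ha-s^{-1}(Xp)^{(1)},\qquad(sN-B)p=-2Da.\tag{2.12}
$$

Now take the zero mode of (2.11). Using (2.2) and the first equation of (2.12), we find
$$
\begin{aligned}
f&=\big(s^2+K-\tfrac12\Delta\big)a+2\Pi_0Hb^{(1)}\\
&=\big(s^2+K+\tfrac32\Delta\big)a-\tfrac2sD^*p.
\end{aligned}\tag{2.13}
$$
The second equation of (2.12) gives
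$$
p=-2N^{-1/2}(s+i\Lambda)(s^2+\Lambda^2)^{-1}N^{-1/2}Da.
$$
Since $Da$ is even, the term containing the factor $i\Lambda$ is odd, and $D^*$ annihilates it. On the modes $\pm2$, each factor $N^{-1/2}$ equals $\sqrt3/2$. Hence $D^*p=-\frac32\,s\,D^*(s^2+\Lambda^2)^{-1}Da$. Substituting in (2.13) finishes the proof. ∎

**Remark 2.5 (A check on the round sphere).** If $f$ is a spherical harmonic of degree one on the unit sphere, then $Df=0$ and $\Delta f=2f$. So $\mathcal P(s)f=(s^2+4)f$. This agrees with (2.4), since $\int_0^\infty e^{-st}\sin t\cos t\,dt=(s^2+4)^{-1}$.

## 3. Invertibility and determinant of the reduced operator

### 3.A The leading term

The following lemma is proved in the appendix.

**Lemma 3.1 (Extending one mode).** *Fix $k\in\mathbb Z$. For every $g\in\Omega_k$ there is $\psi\in C^\infty(SM)$ with*
$$
\psi_k=g,\qquad\|\psi\|+\|X\psi\|\le C\|g\|_{1/2},
$$
*where $C$ does not depend on $g$.*

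We use it to describe the lowest modes of functions in the domain of $B$. Part (1) below is a form of the velocity averaging lemma [GLPS].

**Lemma 3.2 (The modes $\pm2$).**

*(1) For $p\in\mathcal H^\infty$, we have $\|p_{\pm2}\|_{1/2}\le C(\|p\|+\|Bp\|)$.*

*(2) Every $g\in\Omega_2\oplus\Omega_{-2}$ equals $p_2+p_{-2}$ for some $p\in\mathcal H^\infty$ with $\|p\|+\|Bp\|\le C\|g\|_{1/2}$.*

*Proof.* The operator $B$ preserves the positive and the negative modes separately, and it commutes with complex conjugation. It is enough to consider positive modes.

(1) If $p$ has only modes $k\ge2$, then $Xp=Bp+X_-p_2$. Given $g\in\Omega_1$, take $\psi$ from Lemma 3.1. Then
$$
\langle X_-p_2,g\rangle=\langle X_-p_2,\psi\rangle=-\langle p,X\psi\rangle-\langle Bp,\psi\rangle.
$$
It follows that $\|X_-p_2\|_{-1/2}\le C(\|p\|+\|Bp\|)$. We conclude by ellipticity of $X_-$.

(2) Given $g\in\Omega_2$, take $\psi$ from Lemma 3.1 and replace it by its even part. This keeps $\psi_2=g$ and increases neither $\|\psi\|$ nor $\|X\psi\|$. Put $p=\sum_{k\ge2}\psi_k$. Since $\psi_1=0$, we have $Bp=\sum_{k\ge2}(X\psi)_k$, and the bound follows. ∎

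Let $\mathcal H_1$ be $\operatorname{Dom}\Lambda$ with the norm $(\|g\|^2+\|\Lambda g\|^2)^{1/2}$, and let $\mathcal H_{-1}\supset\mathcal H$ be its antidual. The $\mathcal H_1$ norm of $N^{1/2}p$ is equivalent to $\|p\|+\|Bp\|$. By duality, Lemma 3.2 says that a distribution $z$ with modes $\pm2$ belongs to $\mathcal H_{-1}$ if and only if it belongs to $H^{-1/2}$, and that
$$
\|z\|_{\mathcal H_{-1}}\asymp\|z\|_{-1/2}.\tag{3.1}
$$

In particular, $D:H^{3/2}(M)\to\mathcal H_{-1}$ is bounded. For $r>0$ we can thus define a continuous nonnegative form on $H^{3/2}(M)$ by
$$
q_r(a)=\langle(r^2+\Lambda^2)^{-1}Da,Da\rangle=\sup_{0\ne g\in\mathcal H^\infty}\frac{|\langle Da,g\rangle|^2}{r^2\|g\|^2+\|\Lambda g\|^2}.\tag{3.2}
$$
It is nonincreasing in $r$, and $q_r\ge\min(1,r^{-2})\,q_1$. By (3.1) and the elliptic estimate for $D$,
$$
q_1(a)+\|a\|^2\asymp\|a\|_{3/2}^2.\tag{3.3}
$$

### 3.B The full operator

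By the spectral theorem, $(s^2+\Lambda^2)^{-1}:\mathcal H_{-1}\to\mathcal H_1$ is holomorphic in $s\in\mathbb H$. So (1.2) defines a holomorphic family of bounded operators $H^{3/2}\to H^{-3/2}$, with $\mathcal P(s)^*=\mathcal P(\bar s)$.

Write $s=re^{i\alpha}$ with $|\alpha|<\pi/2$. For real $\lambda$,
$$
\Re\frac{e^{i\alpha}}{s^2+\lambda^2}=\frac{(r^2+\lambda^2)\cos\alpha}{|s^2+\lambda^2|^2}\ge\frac{\cos\alpha}{r^2+\lambda^2}.\tag{3.4}
$$
Taking the real part of $e^{i\alpha}\langle\mathcal P(s)a,a\rangle$ and discarding the nonnegative contribution of $\Delta$, we obtain
$$
3\cos\alpha\;q_r(a)\le|\langle\mathcal P(s)a,a\rangle|+(r^2+\|K\|_\infty)\|a\|^2.\tag{3.5}
$$

**Proposition 3.3 (The regularised determinant).** *For $s\in\mathbb H$, the operator $\mathcal P(s)$ is Fredholm of index zero. There is a holomorphic function $d_M$ on $\mathbb H$ whose zeros are the points where $\mathcal P(s)$ is not invertible. The inverse $\mathcal P(s)^{-1}$ is meromorphic, with poles exactly at these zeros. For $\Re s\ge\sigma_0$ the inverse exists, and $2\pi\,\mathcal P(s)^{-1}=E(s)$ on $L^2(M)$.*

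*Proof.* Write $\mathcal P(s)=\mathcal P_0(s)+U(s)$, where
$$
\mathcal P_0(s)=1+\tfrac32\Delta+3D^*(s^2+\Lambda^2)^{-1}D,\qquad U(s)=s^2+K-1.
$$
By (3.4) and (3.3),
$$
\Re\,e^{i\alpha}\langle\mathcal P_0(s)a,a\rangle\ge\cos\alpha\,\big(\|a\|^2+3q_r(a)\big)\ge c(s)\|a\|_{3/2}^2
$$
with $c(s)>0$. By the Lax–Milgram lemma, $\mathcal P_0(s)$ is invertible throughout $\mathbb H$.

By Weyl's law, the singular values of the inclusion $H^{3/2}\subset H^{-3/2}$ are $O(j^{-3/2})$. So $\mathcal P_0(s)^{-1}U(s)$ is a holomorphic family of trace class operators on $H^{3/2}$. Since $\mathcal P=\mathcal P_0(1+\mathcal P_0^{-1}U)$, the operator $\mathcal P(s)$ is Fredholm of index zero. It is invertible exactly when
$$
d_M(s):=\det\big(1+\mathcal P_0(s)^{-1}U(s)\big)\ne0.
$$

If $\Re s\ge\sigma_0$, Proposition 2.4 shows that the range of $\mathcal P(s)$ contains $C^\infty(M)$. The range is closed, so $\mathcal P(s)$ is onto, hence invertible, and its inverse agrees with $E(s)/2\pi$. The analytic Fredholm theorem now shows that $\mathcal P(s)^{-1}$ is meromorphic. At a point where it is holomorphic, it inverts $\mathcal P(s)$ by continuity. ∎

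**Lemma 3.4 (Growth on vertical lines).** *For each $\sigma\ge\sigma_0$ there is $C$ such that $\|\mathcal P(s)^{-1}\|_{H^{-3/2}\to H^{3/2}}\le C|s|^6$ on the line $\Re s=\sigma$.*

*Proof.* On this line $r\ge1$ and $\cos\alpha\ge1/r$. So (3.5) and (3.3) give
$$
\|a\|_{3/2}\le Cr^3\big(\|\mathcal P(s)a\|_{-3/2}+\|a\|\big).\tag{3.6}
$$
The operators $\mathcal P(s)^{-1}=E(s)/2\pi$ are uniformly bounded on $L^2$. By (3.6), their norm from $L^2$ to $H^{3/2}$ is $O(r^3)$. Taking adjoints, so is their norm from $H^{-3/2}$ to $L^2$. A second application of (3.6) gives the claim. ∎

## 4. Stream functions and the limit of the leading term

The forms $q_r$ increase as $r\downarrow0$. We now identify the functions on which they stay bounded.

**Definition 4.1 (Stream function).** A function $a\in H^1(M)$ is a *stream function* if there is $I\in L^2(SM)$ with $XI=0$ and $I^{(1)}=Ha$.

Let $\perp$ denote rotation by $\pi/2$, and let a dot denote the metric, extended bilinearly. Then
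$$
I^{(1)}(v)=2F_I\cdot v,\qquad Ha(v)=-(\nabla a)^\perp\cdot v.
$$
So $a$ is a stream function exactly when $(\nabla a)^\perp$ is a flux. By the Hodge decomposition, the $L^2$ vector fields which integrate to zero against all closed one-forms are the fields $(\nabla a)^\perp$ with $a\in H^1$. Consequently, *condition (a) of Theorem B holds if and only if every stream function is constant.*

**Proposition 4.2 (From bounded forms to invariant functions).** *A function $a\in H^1(M)$ is a stream function if and only if $a\in H^{3/2}(M)$ and $\sup_{r>0}q_r(a)<\infty$.*

*Proof.* Let $a$ be a stream function, with invariant function $I$. The odd part of $I$ is invariant and has the same modes $\pm1$, so we may assume that $I$ is odd. Then $p=I-Ha$ belongs to $\mathcal H$. Testing $XI=0$ against $g\in\mathcal H^\infty$ gives
$$
\langle Da,g\rangle=\langle p,Bg\rangle.\tag{4.1}
$$
Replacing $g$ by $N^{-1/2}g$, we get
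$$
|\langle Da,g\rangle|\le C\|\Lambda g\|,\qquad g\in\mathcal H^\infty.\tag{4.2}
$$
Hence $Da\in H^{-1/2}$ by (3.1), and $a\in H^{3/2}$ by elliptic regularity. By (3.2), $q_r(a)\le C^2$ for all $r$.

Conversely, suppose that $a\in H^{3/2}$ and that $q_r(a)$ is bounded. Letting $r\to0$ in (3.2) gives (4.2), and hence $|\langle Da,g\rangle|\le C'\|Bg\|$ on $\mathcal H^\infty$. The Riesz representation theorem provides $p\in\mathcal H$ satisfying (4.1).

We may replace $p$ by its odd part. Indeed, (4.1) is then unchanged for even $g$, and both sides vanish for odd $g$.

Put $I=p+Ha$, so that $I$ is odd and $I^{(1)}=Ha$. We check that $\langle I,Xg\rangle=0$ for every smooth $g$. For $g\in\mathcal H^\infty$ this is (4.1). For $g\in\Omega_{\pm1}$ it holds because $Xg$ is even. For $g\in\Omega_0$ we have
$$
\langle I,Xg\rangle=\langle Ha,Xg\rangle=-\langle Da,g\rangle=0
$$
by (2.3). Thus $XI=0$. ∎

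## 5. Back to the Poincaré series

### 5.A Proof of Theorem A

Since $M$ has dimension two, $H^{3/2}(M)$ embeds in a space of Hölder functions. The embedding in $C^0(M)$ is therefore compact, and $y\mapsto\delta_y$ is continuous from $M$ to $H^{-3/2}$. Define
$$
\eta(s;x,y)=2\pi\big(\mathcal P(s)^{-1}\delta_y\big)(x).\tag{5.1}
$$
This is the Schwartz kernel of $2\pi\mathcal P(s)^{-1}$. By Proposition 3.3, it is meromorphic from $\mathbb H$ to $C^0(M\times M)$. A kernel determines its operator, so the poles of $\eta$ are exactly the zeros of $d_M$.

For $\Re s\ge\sigma_0$, smooth $f$ and every $x$, Proposition 2.4 gives
$$
\int_M\eta(s;x,y)f(y)\,dA(y)=E(s)f(x).\tag{5.2}
$$
Thus $\eta$ agrees with (1.1) for almost every $y$. It remains to treat an individual pair of points.

Fix $x$ and $\sigma\ge\sigma_0$. For $\beta\in C_c^\infty(\mathbb R)$, put $\hat\beta(s)=\int\beta(t)e^{st}\,dt$. This function decreases rapidly on vertical lines. Fourier inversion, (2.5) and (5.2) show that, for almost every $y$,
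$$
\sum_{\gamma:\,x\to y}(-1)^{\operatorname{ind}\gamma}\beta(\ell(\gamma))=\frac1{2\pi i}\int_{\Re s=\sigma}\hat\beta(s)\,\eta(s;x,y)\,ds.\tag{5.3}
$$
By Lemma 3.4, the integral converges uniformly and is continuous in $y$. If $y$ is not conjugate to $x$, it is a regular value of $\exp_x$, and the left side is continuous near $y$ by the inverse function theorem. So (5.3) holds at every such $y$.

Suppose now that (1.1) converges absolutely somewhere for the pair $(x,y)$, and take $\sigma$ large. Then (5.3) also holds with the sum of the series in place of $\eta$. The functions $\tau\mapsto\hat\beta(\sigma+i\tau)$ are dense in the Schwartz space, so the series and $\eta(s;x,y)$ agree on the line $\Re s=\sigma$. The identity theorem completes the proof. ∎

### 5.B Proof of Theorem B

The main step is a compactness argument, in which the Gauss–Bonnet theorem identifies the limit.

**Sublemma 5.1 (Limits are constant).** *Assume (a) and $\chi\ne0$. Let $s_n\to0$ with $|\arg s_n|\le\alpha_0<\pi/2$. Suppose that $a_n\in H^{3/2}$ is bounded in $L^2$, and that $\mathcal P(s_n)a_n\to f$ in $H^{-3/2}$. Then $a_n$ converges uniformly to the constant $\langle f,1\rangle/(2\pi\chi)$.*

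*Proof.* Put $r_n=|s_n|$, which we may take to be at most $1$. By (3.3) and (3.5),
$$
\|a_n\|_{3/2}^2\le C\big(q_{r_n}(a_n)+1\big)\le C'\big(\|a_n\|_{3/2}+1\big).
$$
So both $\|a_n\|_{3/2}$ and $q_{r_n}(a_n)$ are bounded. Any subsequence has a further subsequence converging to some $a$, weakly in $H^{3/2}$ and uniformly. For each fixed $r>0$, weak lower semicontinuity and monotonicity give
$$
q_r(a)\le\liminf q_r(a_n)\le\sup_nq_{r_n}(a_n).
$$
By Proposition 4.2, $a$ is a stream function, and so it is constant.

Since $D1=\Delta1=0$,
$$
\langle\mathcal P(s_n)a_n,1\rangle=\int_M(s_n^2+K)\,a_n\,dA.
$$
Passing to the limit gives $\langle f,1\rangle=a\int_MK\,dA=2\pi\chi\,a$. The limit is thus independent of the subsequence. ∎

*Proof that (a) implies (b).* For small $s$ in the sector, we have
$$
\|a\|\le C\|\mathcal P(s)a\|_{-3/2},\qquad a\in H^{3/2}.\tag{5.4}
$$
Otherwise there would be $s_n\to0$ and $a_n$ with $\|a_n\|=1$ and $\mathcal P(s_n)a_n\to0$, contradicting Sublemma 5.1. As its index is zero, $\mathcal P(s)$ is invertible for these $s$.

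Let $s_n\to0$ in the sector and $y_n\to y$. The functions $a_n=\eta(s_n;\cdot,y_n)$ satisfy
$$
\mathcal P(s_n)a_n=2\pi\delta_{y_n}\longrightarrow2\pi\delta_y,
$$
and they are bounded in $L^2$ by (5.4). By Sublemma 5.1, they converge uniformly to $1/\chi$. Since $M$ is compact, this proves (b). ∎

Clearly (b) implies (c).

*Proof that (c) implies (a).* Let $f$ be smooth with mean zero, and put $a_n=\mathcal P(s_n)^{-1}f$. By (c), $a_n\to0$ in $L^2$. As $s_n$ is real,
$$
\tfrac32\|\nabla a_n\|^2+3q_{s_n}(a_n)=\langle f,a_n\rangle-\int_M(s_n^2+K)|a_n|^2\,dA\longrightarrow0.
$$
Let $a$ be a stream function. By Proposition 4.2, $a\in H^{3/2}$ and $q_{s_n}(a)$ is bounded. The Cauchy–Schwarz inequality gives
$$
|\langle f,a\rangle|=|\langle\mathcal P(s_n)a_n,a\rangle|\le C\|a_n\|_1\|a\|_1+3\,q_{s_n}(a_n)^{1/2}q_{s_n}(a)^{1/2}\longrightarrow0.
$$
So $a$ is orthogonal to every smooth function of mean zero, and is constant. ∎

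### 5.C Stable geodesics and entropy

We prove items 3 and 4 of the introduction.

*Stable geodesics.* Let $\Gamma\subset SM$ be the orbit of a stable closed geodesic. A primitive closed geodesic has finitely many self-intersections, so some $x_0\in M$ lies below exactly one vector $v_0\in\Gamma$. Choose a one-form positive on $v_0$, and multiply it by a nonnegative bump function supported close to $x_0$. We obtain a one-form $\omega$ with $\omega(v_0)>0$ and $\omega(v)\ge0$ for all $v$ near $\Gamma$.

If $W$ is a small invariant neighbourhood of $\Gamma$ and $I=\mathbf 1_W$, then
$$
\int_M\omega(F_I)\,dA=\frac1{2\pi}\int_W\omega(v)\,dA\,d\theta>0.
$$
These fluxes are nonzero, and their supports have arbitrarily small area. A finite-dimensional subspace of $L^2$ cannot contain such a family, because its unit sphere is compact. The space of fluxes is therefore infinite-dimensional.

Every flux integrates to zero against exact forms, since $XI=0$. Being null-homologous thus imposes only finitely many linear conditions, and (a) fails. ∎

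On the round unit sphere the failure can be seen directly. If $\operatorname{dist}(x,y)=\delta\in(0,\pi)$, then
$$
\eta(s;x,y)=\frac{e^{-s\delta}-e^{-s(2\pi-\delta)}}{1-e^{-2\pi s}}\longrightarrow1-\frac\delta\pi.
$$

*Entropy.* Assume that $M$ has no conjugate points and $\chi<0$, so that $h>0$. The series (1.1) converges uniformly on $M\times M$, locally uniformly in $\Re s>h$. Hence $\eta$ has no pole there, and $\mathcal P(s)$ is invertible.

For real $s$, the operators $\mathcal P(s)$ form a continuous family of Hermitian forms on $H^{3/2}$. They are positive definite for large $s$, and therefore for all $s>h$. The series has positive terms, so by Landau's theorem it is singular at its abscissa of convergence. Thus $\mathcal P(h)$ is nonnegative and has a nonzero kernel.

The inequality $\langle\mathcal P(h)1,1\rangle\ge0$ is the lower bound in (1.3). If $0\ne a\in\ker\mathcal P(h)$, then
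$$
h^2\|a\|^2+\big\langle(\tfrac32\Delta+K)a,a\big\rangle=-3q_h(a)\le0,
$$
which gives the upper bound. ∎

## Appendix: Extending a Fourier mode along the flow

We prove Lemma 3.1. The argument uses the ellipticity of the normal operator of the geodesic X-ray transform, as in [PU], localised to short times.

Let $r_0$ be the injectivity radius. For a real even function $\beta\in C_c^\infty(-r_0,r_0)$, set
$$
T_\beta u=\int\beta(t)\,u\circ\varphi_t\,dt.
$$
For $z\in T_xM$, let $P_z$ be parallel transport along $t\mapsto\exp_x(tz)$, $0\le t\le1$. Let $R_\theta$ be rotation by $\theta$. If $v\in S_xM$ and $z=tR_\theta v$, then $\varphi_t(R_\theta v)=R_\theta P_zv$. For $g\in\Omega_k$ it follows that $e^{-ik\theta}g(\varphi_tR_\theta v)=g(P_zv)$. Each $z\ne0$ comes from two pairs $(t,\theta)$, so
$$
\Pi_kT_\beta g\,(v)=\frac1\pi\int_{T_xM}\frac{\beta(|z|)}{|z|}\,g(P_zv)\,dz.
$$
The kernel of this operator is a smooth multiple of $1/\operatorname{dist}$, supported inside the injectivity radius. Hence $\Pi_kT_\beta$ is a classical pseudodifferential operator of order $-1$ on $\Omega_k$, with principal symbol $2\beta(0)/|\xi|$.

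Choose a real even $\rho\in C_c^\infty(-r_0/2,r_0/2)$ with $\rho(0)=1$, and put $\beta=\rho*\rho-(\rho*\rho)''$. The operator $T_\rho$ is self-adjoint and commutes with $X$. Therefore, for $g\in\Omega_k$,
$$
\|T_\rho g\|^2+\|XT_\rho g\|^2=\langle\Pi_kT_\beta g,g\rangle\le C\|g\|_{-1/2}^2.\tag{A.1}
$$

Since $\Pi_kT_\rho$ is elliptic, there are an operator $Q$ of order one and a smoothing operator $S$ on $\Omega_k$ with $\Pi_kT_\rho Q=1-S$. Set
$$
\psi=T_\rho Qg+Sg.
$$
Then $\psi$ is smooth and $\psi_k=g$. By (A.1),
$$
\|\psi\|+\|X\psi\|\le C\|Qg\|_{-1/2}+C\|Sg\|_1\le C'\|g\|_{1/2}.\qquad∎
$$

## References

[BG] K. Burns and M. Gerber, *Real analytic Bernoulli geodesic flows on $S^2$*, Ergodic Theory Dynam. Systems 9 (1989).

[BPS] V. Baladi, E. R. Pujals and M. Sambarino, *Dynamical zeta functions for analytic surface diffeomorphisms with dominated splitting*, J. Inst. Math. Jussieu 4 (2005).

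[Ch] Y. Chaubet, *Poincaré series for surfaces with boundary*, arXiv:2106.07604.

[CKW] V. Climenhaga, G. Knieper and K. War, *Closed geodesics on surfaces without conjugate points*, arXiv:2008.02249.

[DLR] N. V. Dang, M. Léautaud and G. Rivière, *Length orthospectrum of convex bodies on flat tori*, arXiv:2207.05410.

[Do] V. Donnay, *Geodesic flow on the two-sphere, Part II: Ergodicity*, Lecture Notes in Math. 1342, Springer, 1988.

[DR] N. V. Dang and G. Rivière, *Poincaré series and linking of Legendrian knots*, arXiv:2005.13235.

[DZ] S. Dyatlov and M. Zworski, *Ruelle zeta function at zero for surfaces*, Invent. Math. 210 (2017).

[FM] A. Freire and R. Mañé, *On the entropy of the geodesic flow in manifolds without conjugate points*, Invent. Math. 69 (1982).

[GK] V. Guillemin and D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980).

[GLPS] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).

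[GLW] Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, *The spectrum of Anosov representations*, arXiv:2603.24519.

[Hu] H. Huber, *Über eine neue Klasse automorpher Funktionen und ein Gitterpunktproblem in der hyperbolischen Ebene I*, Comment. Math. Helv. 30 (1956).

[Ka] A. Katok, *Entropy and closed geodesics*, Ergodic Theory Dynam. Systems 2 (1982).

[PU] L. Pestov and G. Uhlmann, *Two dimensional compact simple Riemannian manifolds are boundary distance rigid*, Ann. of Math. 161 (2005).

[PW] M. Pollicott and K. War, *Counting geodesic loops on surfaces of genus at least 2 without conjugate points*, arXiv:2309.14099.

[RRW] F. Rodriguez Hertz, J. Rodriguez Hertz and W. Wu, *Ergodicity of the geodesic flow on nonpositively curved surfaces*, arXiv:2610.27697.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[Ru] H. H. Rugh, *Intermittency and regularized Fredholm determinants*, Invent. Math. 135 (1999).

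[WLW] W. Wu, F. Liu and F. Wang, *On the ergodicity of geodesic flows on surfaces without focal points*, arXiv:1812.04409.
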